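\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{hyperref}

\title[Identifiability of cubic Chow decompositions by hand]{Identifiability of third-order Chow decompositions can be proved by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb C}
\newcommand{\Var}[1]{\mathcal{#1}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a self-contained proof, without computer calculations, that a generic real or complex cubic of Chow rank at most the generic rank minus two has a unique Chow decomposition. This is the main result of [Torrance and Vannieuwenhoven, Almost all subgeneric third-order Chow decompositions are identifiable, 2021]. We reduce it to the dimension of one explicit space of cubics, which we compute by induction on the number of variables, starting from ternary forms. No earlier result on secant varieties or dual varieties is used.
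\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the space of complex linear forms in $m=n+1$ variables. A \textit{Chow decomposition} of a cubic $p\in S^3V$ is a shortest expression
\begin{equation}\tag{CD}\label{eqn_CD}
 p=\sum_{i=1}^r u_iv_iw_i,\qquad u_i,v_i,w_i\in V,
\end{equation}
and its length $r$ is the \textit{Chow rank} of $p$. The products $uvw$ form the cone over the \textit{Chow variety} $\Var{C}_{3,n}$. For $m \ge 2$ this cone has dimension $3m-2$, in a space of dimension $N_m=\binom{m+2}{3}$. One would like to know
\begin{enumerate}
 \item whether the sums of $r$ products form a variety of the expected dimension $\min\{r(3m-2),N_m\}$ (\textit{nondefectivity}), and
 \item whether a generic such sum determines its summands up to order (\textit{generic $r$-identifiability}).
\end{enumerate}

For sums of powers of linear forms, the first problem was solved by Alexander and Hirschowitz \cite{AH1995}, and the second, for subgeneric ranks, was completed in \cite{COV2017}. For $\Var{C}_{3,n}$, Torrance and Vannieuwenhoven \cite{TV2020} proved nondefectivity, completing work of Abo \cite{Abo2014}. Hence the generic rank is $r_\text{gen}=\lceil N_m/(3m-2)\rceil$. Their proof extends an induction of Brambilla and Ottaviani \cite{BO2008}, and its base cases are large rank computations performed by computer. In \cite{TV2021} they deduced generic identifiability for $r\le r_\text{gen}-2$, using theorems of Casarotti and Mella \cite{CM2019} and Oeding \cite{Oeding2012} and about nine more days of computation for $n\le102$.

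The shortest proof that we can assemble from the literature replaces this second computation with a later theorem of Massarenti and Mella \cite[Theorem 1.5]{MM2022}. That route still needs the nondegeneracy of the Gauss map and the computer-assisted theorem of \cite{TV2020}. Blomenhofer and Casarotti \cite{BC2023} avoid computers, but their bound on $r$ is smaller by about $3m$.

The contribution of this paper is a direct proof of the full result, which uses none of the theorems above.

\begin{theorem}[Torrance and Vannieuwenhoven \cite{TV2021}]\label{thm_main}
The Chow variety $\Var{C}_{3,n}$ is generically complex $r$-identifiable whenever
\[
 r\le\left\lfloor\frac{1}{3n+1}\binom{n+3}{3}\right\rfloor-1 .
\]
That is, if the linear forms in \eqref{eqn_CD} are generic, real or complex, then $p$ has only one complex Chow decomposition, up to the order of the summands.
\end{theorem}

\begin{remark}
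This range contains all $r\le r_\text{gen}-2$, as in \cite[Theorem 1.1]{TV2021}, and also the perfect cases of \cite[Remark 1.2]{TV2021}. Nondefectivity in this range is a by-product of our proof. We neither use nor reprove nondefectivity for larger $r$.
\end{remark}

The proof runs as follows. Let $T$ be the span of the tangent spaces at the summands of \eqref{eqn_CD}. Differentiating shows that identifiability holds if $T+w_1^2V$ has the expected dimension. The tangent space at $uvw$ is generated by the quadrics $uv,uw,vw$, which we picture as the edges of a triangle. To remove a variable $x$, we let one vertex of several triangles tend to $x$. This splits the count into a problem about cubics in fewer variables and a problem about quadrics, and the latter is easy because generic triangles behave like generic quadrics. When the numbers do not match exactly, we let one more vertex approach $x$, and control the outcome by moving the remaining vertices in the direction of $x$.

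Several ideas come from earlier work. The splitting is the Horace method \cite{Hirschowitz1985}. Lemma~\ref{lem_diff} is modeled on its differential version \cite{AH1992}, and the derivative taken in its proof is that of Terracini's second lemma, see \cite[Section 2]{BO2008}. For related degenerations of double points see \cite{Chandler2002,GO2021}. Deducing uniqueness from the absence of tangential contact is due to Chiantini, Ciliberto, and Ottaviani \cite{CC2006,CO2012}.

In Section~\ref{sec_ident} we derive Theorem~\ref{thm_main} from a maximal rank statement, Proposition~\ref{prop_plain}. That statement is proved in Section~\ref{sec_ideals}.

\section{Generic identifiability from a dimension count}\label{sec_ident}

For sets of forms $A$ and $B$, we write $AB$ for the span of the products of an element of $A$ and an element of $B$. We write $K(B)$ for the span of the products of two distinct elements of $B$. If $R\subset S^3V$ is a subspace and $0\ne x\in V$, then
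\begin{equation}\label{eqn_horace}
 \dim R=\dim(R:x)+\dim\overline R,
\end{equation}
where $(R:x)=\{q\in S^2V\mid xq\in R\}$ and the bar denotes reduction modulo $x$. By \textit{semicontinuity} we mean that the span of vectors depending polynomially on parameters has its largest dimension at generic parameter values.

\subsection{Proof of the main theorem}
Let $X\subset S^3V$ be the cone of products. Its tangent space at a generic point $uvw$ is $T_{uvw}=\{uv,uw,vw\}V$, which has dimension $3m-2$. The following count is proved in the next subsection.

\begin{proposition}\label{prop_count}
Let $m\ge6$ and $(r+1)(3m-2)\le N_m$. For generic products $p_i=u_iv_iw_i$, the sum $T=T_{p_1}+\dots+T_{p_r}$ is direct, and $T\cap w_1^2V=w_1^2\langle u_1,v_1\rangle$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
If $m\le5$, then $r\le1$ and there is nothing to prove. Let $m\ge6$, and let $\sigma$ be the closure of the image of the addition map $X^r\to S^3V$. Since $T$ is a direct sum, $\dim\sigma=\dim X^r$. Hence every tuple in a generic fiber of $X^r\to\sigma$ is itself generic. In particular, the map is a local isomorphism there, and Proposition~\ref{prop_count} applies to every factor of every summand. Let $(p_i)$ and $(p_j')$ be two tuples in such a fiber. Locally each is an analytic function of the other, and $\sum_iT_{p_i}=\sum_jT_{p'_j}=T$ is the tangent space to $\sigma$.

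Multiply one $p_j'$ by $1+\lambda$. This does not change $T$. The summands $p_i=uvw$ move with $\lambda$, and $uw\ell\in T$ for all $\ell\in V$ and all small $\lambda$. Differentiating at $\lambda=0$ gives $(\dot uw+u\dot w)\ell\in T$. Taking $\ell=w$ yields $\dot uw^2\in T$, so $\dot u\in\langle u,v\rangle$. Exchanging $v$ and $w$ gives $\dot u\in\langle u,w\rangle$, whence $\dot u\in\langle u\rangle$. The same holds for the other factors, so $\dot p_i\in\langle p_i\rangle$ and
\[
 p_j'=\sum_i\dot p_i=\sum_i\alpha_ip_i .
\]
Such a relation holds at all nearby tuples, with analytic coefficients $\alpha_i$. Differentiating it with respect to $p_i$ gives $\alpha_iT_{p_i}\subset T_{p_j'}+\langle p_1,\dots,p_r\rangle$. If two of the $\alpha_i$ were nonzero, we would get $2(3m-2)+r-2\le(3m-2)+r-1$, which is false. So each $p_j'$ is a multiple of some $p_i$. Both tuples are linearly independent and have the same sum, so they agree up to order.

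The real case follows because real tuples of linear forms are Zariski dense.
\end{proof}

\subsection{Proof of the dimension count}
We need one fact about quadrics.

\begin{lemma}\label{lem_quadrics}
Let $U$ be a vector space of dimension $b$.
\begin{enumerate}[\upshape(i)]
 \item If $B$ consists of $h$ generic vectors of $U$, then $\dim K(B)=\min\{\binom h2,\binom{b+1}2\}$.
 \item Let $P\subset S^2U$ be any subspace, and let $u,v,w\in U$ be generic. Then $uv,uw,vw$ are independent in $S^2U/P$ or span it. The same holds for $uv$ alone.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_b$ be a basis of $U$, with dual basis $\xi_1,\dots,\xi_b$. The pairwise products of $e_1,\dots,e_b,\sum e_i$ form a basis of $S^2U$, which gives (i).

In (ii), the claim on $uv$ holds because products span $S^2U$. For the other claim, enlarge $P$ so that its codimension is at most $3$. We must find one triple spanning $S^2U/P$. The subspaces of that codimension for which there is none form a closed $\mathrm{GL}(U)$-invariant subset of a Grassmannian. By Borel's theorem \cite[Theorem 10.4]{Borel}, a connected solvable group acting on a nonempty projective variety has a fixed point. So we may assume that $P$ is fixed by the triangular matrices. Then $P^\perp$ lies in $\langle\xi_1^2,\xi_1\xi_2,\xi_1\xi_3\rangle$ or in $\langle\xi_1^2,\xi_1\xi_2,\xi_2^2\rangle$. In both cases $u=e_1$, $v=e_1+e_2$, $w=e_1-e_2+e_3$ works, where terms with index above $b$ are omitted.
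\end{proof}

Consider a graph $\Gamma$ whose vertices are generic vectors of $V$, and let $Q(\Gamma)\subset S^2V$ be the span of the products $uv$ over its edges. A connected component consisting of a single edge is called a \textit{segment}. In Section~\ref{sec_ideals} we prove the following analogue of the Hochster--Laksov theorem \cite{HL1987} on generic forms.

\begin{proposition}\label{prop_plain}
If $m\ge3$ and $\Gamma$ is a disjoint union of $s\ge0$ triangles and $e\ge2$ segments, then $\dim Q(\Gamma)V=\min\{s(3m-2)+em,\,N_m\}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop_count}]
We may take $r=\lfloor N_m/(3m-2)\rfloor-1$. As $w_1^2u_1$ and $w_1^2v_1$ lie in $T$, it suffices to show that
\[
 \dim(T+w_1^2V)\ge\mu:=r(3m-2)+m-2 .
\]
Note that $\mu\le N_m-2m$. We remove two variables and turn $k$ of the $r$ triangles into segments, where $k$ is the least integer for which
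\[
 H(k)=\binom{m-k}2-\binom{k+1}2-3(r-k)=\frac{m(m-1-2k)}2-3(r-k)
\]
is at most $m-1$. The function $H$ has slope $-(m-3)$, so $H(k)>0$. Since $N_m/(3m-2)\ge(m+1)/2$, we have $2r\ge m-2$, so $H(r)\le m/2$ and $k\le r$. Now $H(k)>0$ gives $2k+2\le m$. Finally $k\ge2$, because $H(1)=6$ for $m=6$, while for $m\ge7$
\[
 H(1)-(m-1)\ge\frac{m(m-5)^2-14}{3m-2}>0 .
\]

Let $W=\langle x,y\rangle$ with $x,y$ generic. Put $A_i=\{u_i,v_i\}$ and $A=A_1\cup\dots\cup A_k$, and let $\Gamma$ consist of the segments $A_1,\dots,A_k$ and the last $r-k$ triangles. If $w_1,\dots,w_k$ are pairwise independent vectors of $W$, then $T+w_1^2V$ contains
\[
 R=Q(\Gamma)V+w_1^2V+\sum_{i=1}^k w_iA_iV+W K(A)+(S^2W)(A\setminus A_1),
\]
because $W=\langle w_i,w_j\rangle$ for $i\ne j$, and $S^2W=\langle w_1^2\rangle+w_iW$ for $i\ne1$. By semicontinuity, it suffices to show $\dim R\ge\mu$ for any one choice of $w_1,\dots,w_k\in W$. Take $w_i=x$ for $i\le k/2$ and $w_i=y$ otherwise. Let $A=A_x\cup A_y$ be the corresponding partition, and put $A_x^-=A_x\setminus A_1$.

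Apply \eqref{eqn_horace} twice: with $x$ and then $y$ if $k$ is even, and in the other order if $k$ is odd. The two resulting spaces of quadrics contain the following spaces, the second taken modulo the first variable removed.
\[
\begin{array}{lll}
\toprule
 &\text{first space}&\text{second space}\\
\midrule
 k\text{ even}&(A_x\cup\{x\})V+K(A_y\cup\{y\})&A_yV+K(A_x)+yA_x^-\\[2pt]
 k\text{ odd}&A_yV+K(A_x\cup\{x\})+\langle x^2\rangle+yA_x^-&(A_x\cup\{x\})V+K(A_y)\\
\bottomrule
\end{array}
\]
In each entry, the quotient by the first term is the space of quadrics in $m-k-1$ variables. The other terms are spanned by distinct monomials in the independent vectors $A\cup\{x,y\}$. In each row there are $\binom{k+1}2$ of these in one entry and $\binom{k+1}2-2$ in the other. Both spaces also contain the quadrics of $r-k$ generic triangles. By Lemma~\ref{lem_quadrics}, their codimensions add up to at most $2H(k)+2$, in ambient spaces of total dimension $\binom{m+1}2+\binom m2=m^2$.

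The image of $R$ modulo $W$ is $Q(\Gamma)(V/W)$. Its expected dimension is
\[
 (r-k)(3m-8)+k(m-2)=\mu-m^2+2H(k)+2\le N_m-m^2=N_{m-2},
\]
and this is attained by Proposition~\ref{prop_plain}. Adding up gives $\dim R\ge\mu$.
\end{proof}

\section{Some ideals generated by products of linear forms}\label{sec_ideals}

When vertices collide, extra cubics appear in the limit. We therefore prove Proposition~\ref{prop_plain} for a class of spaces that includes them.

A \textit{configuration} $\Gamma$ is a disjoint union of triangles, segments, and isolated vertices, in which all isolated vertices and some of the segments are \textit{marked}. Let $B$ be the set of vertices of the marked components, and $h=|B|$. Let $\tau$, $s$, and $f$ be the numbers of edges, triangles, and marked segments. With the vertices and one further vector $x$ generic in $V$, put
\[
 R(\Gamma)=Q(\Gamma)V+xK(B),\qquad \mu_m(\Gamma)=m\tau-2s+\binom h2-f .
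\]
Clearly $\dim R(\Gamma)\le\min\{\mu_m(\Gamma),N_m\}$. We call $\Gamma$ \textit{regular} in $m$ variables if equality holds.

\begin{proposition}\label{prop_config}
A configuration is regular in $m\ge3$ variables provided that
\begin{enumerate}[\upshape(a)]
 \item $h<m$ and $h\le m/2+2$, and
 \item if $m\ge6$ and there is a triangle, then there are at least one marked segment, at least one unmarked segment, and at most two isolated vertices.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem_small}
If $h\le2$, then $xK(B)$ adds either nothing or one generic product of three linear forms. As such products span $S^3V$, adding one preserves regularity. So in this case we may discard the isolated vertices and mark one segment, or none, as we please. Thus Proposition~\ref{prop_config} for a given $m$ shows that \emph{every configuration with $h\le2$ and at least two segments is regular}. In particular, it implies Proposition~\ref{prop_plain}.
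\end{remark}

\subsection{Removing one variable}
Let $J$ be a set of unmarked components of $\Gamma$. Choose one vertex, the \textit{apex}, in each of them, and let $A$ be the set of their other vertices. Form a new configuration $\Gamma_J$ by deleting the apexes and the old isolated vertices, and marking $A$ instead of $B$. We always consider $\Gamma_J$ in $m-1$ variables. Put $t=|A|$ and $b=m-t$; we only use sets with $t\le m$. Let $\rho$ be the number of edges in the unmarked components outside $J$, and define
\[
 \delta_J=\binom{b+1}2-\binom h2-\rho,\qquad \varepsilon_J=\mu_{m-1}(\Gamma_J)-N_{m-1}.
\]
These will be the expected shortage of quadrics and the expected excess of cubics in \eqref{eqn_horace}. Adding a segment to $J$ lowers both by $b-1$, and adding a triangle lowers both by $2b-4$. Evaluating at $J=\emptyset$, we find
\begin{equation}\label{eqn_balance}
 \mu_m(\Gamma)=N_m+\varepsilon_J-\delta_J .
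\end{equation}

\begin{lemma}\label{lem_simple}
If $\Gamma_J$ is regular and $\delta_J\varepsilon_J\le0$, then $\Gamma$ is regular.
\end{lemma}
\begin{proof}
Specialize the apexes to $x+\eta\lambda_iy$, with $y$ generic, the $\lambda_i$ distinct, and $\eta\ne0$. If $a,a'\in A$ come from different components, then $R(\Gamma)$ contains $(x+\eta\lambda_iy)aa'$ for two values of $i$, and so it contains $yaa'$. If they come from the same component, then it contains $aa'V$. So it contains $yK(A)$ for all $\eta\neq 0$. Letting $\eta\to0$, semicontinuity gives $\dim R(\Gamma)\ge\dim R_J$, where
\begin{equation}\label{eqn_limit}
 R_J=Q(\Gamma_J)V+yK(A)+x\bigl(K(B)+AV\bigr).
\end{equation}
We have $\overline{R_J}=R(\Gamma_J)$. Lemma~\ref{lem_quadrics}, applied in $V/\langle A\rangle$, shows that $(R_J:x)$ has codimension at most $\max\{\delta_J,0\}$. By \eqref{eqn_horace},
\[
 \dim R_J\ge N_m+\min\{\varepsilon_J,0\}-\max\{\delta_J,0\}.
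\]
The right-hand side is $N_m$ or $\mu_m(\Gamma)$, by the hypothesis and \eqref{eqn_balance}.
\end{proof}

The next lemma treats the case where $J$ gives too few quadrics and one more component would give too many.

\begin{lemma}\label{lem_diff}
Suppose that $0<\delta_J\le b-2$ and $h<b$. Let $C$ be an unmarked component outside $J$, chosen to be a segment if there is one, and put $J'=J\cup\{C\}$. If $\Gamma_J$ and $\Gamma_{J'}$ are regular, then so is $\Gamma$.
\end{lemma}
\begin{proof}
Let $w$ be the apex of $C$ and $A'$ the set of its other vertices. Let $F$ be the union of the unmarked components outside $J'$, with edge set $E$. In \eqref{eqn_limit} write $R_J=R_0+wA'V$, where $R_0$ is obtained by omitting the edges at $w$. Put
\[
 \Sigma=\{q\in A'V\mid \overline{wq}\in\overline{R_0}\}.
\]
This space contains $xA'$ and $K(A')$. It depends on the vertices of $F$ \emph{only modulo $x$}, and it is unchanged when they are permuted by an automorphism of $F$. Let $U=V/\langle A\rangle$, let $\Sigma'$ be the image of $\Sigma$ in $S^2U$, and consider
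\[
 \phi:\Sigma'\oplus\CC^{\binom h2}\oplus\CC^{E}\longrightarrow S^2U,
\]
which is the inclusion on $\Sigma'$ and sends the other basis vectors to the products of the pairs in $B$ and of the edges in $E$.

\smallskip\noindent\textit{Step 1: $\phi$ is injective or surjective.}
Suppose that it is not surjective, and let $z\in\ker\phi$. For a vertex $v$ of $F$, the constructible condition $xv\in\im\phi$ either holds generically or fails generically. By symmetry, the outcome is the same for all vertices of triangles of $F$, and the same for all vertices of segments of $F$. Let $F_0$ be the union of the components where it holds. Take a generic functional $g$ on $S^2U$ vanishing on $\im\phi$, and put $\xi(u)=g(xu)$. Then $\xi$ vanishes on $A'$ and on the vertices of $F_0$, and at no other vertex of $F$.

The space $K(B)+K(A')+Q(F)$ maps into $\im\phi$. It has at least
\[
 \binom h2+\rho-2=\binom{b+1}2-\delta_J-2\ge\binom b2
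\]
generators, so it spans $S^2(U/\langle x\rangle)$ by Lemma~\ref{lem_quadrics}. Hence $\xi\ne0$. A hyperplane of $U$ contains at most $b-1$ of our generic vectors, so $F_0$ has at most $b-1-|A'|$ vertices, and at most that many edges.

Now move a vertex $v$ of $F$ to $v+\lambda x$. This leaves $\Sigma'$ fixed, and by genericity the rank of $\phi$ is constant for small $\lambda$. So $z$ extends to a curve with $\phi(\lambda)z(\lambda)=0$. Differentiating at $\lambda=0$ and applying $g$ gives
\[
 \sum_{u\,:\,uv\in E}z_{uv}\,\xi(u)=0\qquad\text{for every vertex $v$ of $F$.}
\]
These equations force $z$ to vanish on the edges of $F$ outside $F_0$. This is clear for a segment, and for a triangle $v_1v_2v_3$ the three equations have determinant $\pm2\xi(v_1)\xi(v_2)\xi(v_3)\ne0$.

Since $\Sigma'\subset A'U$, we obtain $z=0$ once the products from $B$ and $F_0$ are independent in $S^2(U/\langle A'\rangle)$. If $C$ is a segment, they number at most $\binom{b-1}2+b-2<\binom b2$, and Lemma~\ref{lem_quadrics} applies. If $C$ is a triangle, then $F$ has no segments, so $F_0$ is empty or all of $F$. But
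\[
 |E|=\rho-3\ge\binom b2-\binom{b-1}2-1=b-2,
\]
whereas $F_0$ has at most $b-3$ edges. So $F_0$ is empty, and Lemma~\ref{lem_quadrics} applies because $\binom h2\le\binom{b-1}2$.

\smallskip\noindent\textit{Step 2: the dimension count.}
Replace $w$ by $x+\eta w$ with $\eta$ generic, and let $R_\eta=R_0+(x+\eta w)A'V$. Then $\overline{R_\eta}=R(\Gamma_J)$. For $q\in\Sigma$ choose a quadric $q'$, linearly in $q$, with $wq-xq'\in R_0$. Then $q+\eta q'\in(R_\eta:x)$. The space $(R_\eta:x)$ also contains $AV+K(B)+Q(F)$. So \eqref{eqn_horace} and semicontinuity give
\begin{equation}\label{eqn_diff}
 \dim R(\Gamma)\ge\dim R(\Gamma_J)+\dim AV+\operatorname{rank}\phi .
\end{equation}
If $\phi$ is surjective, the right-hand side is $N_m+\min\{\varepsilon_J,0\}$. This is at least $\min\{\mu_m(\Gamma),N_m\}$ by \eqref{eqn_balance}, since $\delta_J>0$.

Suppose that $\phi$ is injective. Let $R^*$ be the reduction of $R_0+wA'A$ modulo $x$. It specializes to $R(\Gamma_{J'})$ at $w=y$. The map $A'V\to R(\Gamma_J)/R^*$, $q\mapsto\overline{wq}$, is surjective with kernel $\Sigma+A'A$, and $A'V/A'A=A'U$. Therefore
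\[
 \dim R(\Gamma_J)+\dim\Sigma'=\dim R^*+\dim A'U\ge\dim R(\Gamma_{J'})+\dim A'U .
\]
So the right-hand side of \eqref{eqn_diff} is at least
\[
 \dim R(\Gamma_{J'})+\dim(A\cup A')V+\binom h2+|E|=N_m+\min\{\varepsilon_{J'},0\}-\delta_{J'} .
\]
This is again at least $\min\{\mu_m(\Gamma),N_m\}$ by \eqref{eqn_balance}, since $\delta_{J'}\le0$.
\end{proof}

\subsection{Proof of the maximal rank statement}
It remains to choose $J$, which is a matter of arithmetic. Call $J$ \textit{short} if $\delta_J>0$ and $\varepsilon_J>0$.

\begin{lemma}\label{lem_short}
Let $m\ge4$ and $h<m$. If $J$ is short, then $b>m/2$, $h<b$, and $\rho>0$. If moreover $b=3$, then some unmarked segment lies outside $J$.
\end{lemma}
\begin{proof}
From $\delta_J>0$ we get $b\ge1$, $h\le b$, and $\rho+f\le\binom{b+1}2-1$. At most $t/2$ triangles lie in $J$, so $\varepsilon_J>0$ gives
\begin{equation}\label{eqn_short}
 \binom{m+1}3<(m-1)(\rho+f)+(m-2)\left\lfloor\frac t2\right\rfloor+\binom t2 .
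\end{equation}
The right-hand side is at most $(m-1)\bigl(\binom{b+1}2-1\bigr)+\frac12t(m+t-3)$. This bound increases with $b\ge1$, and at $b=m/2$ it equals
\[
 \binom{m+1}3-1-\frac{(m-2)(m-4)(m-6)}{24}<\binom{m+1}3 .
\]
Hence $b>m/2$.

Suppose that $h=b$. Then $t\ge1$, $\rho\le b-1$, and $f\le\lfloor b/2\rfloor$. The right-hand side of \eqref{eqn_short} is at most $\frac12(m-1)(3m-2)-\frac12t(2m-t)$, and hence at most
\[
 \frac{3m^2-7m+3}2=\binom{m+1}3-\frac{m(m-4)(m-5)-9}6 .
\]
This is a contradiction for $m\ge6$. For $(m,b)=(4,3),(5,3),(5,4)$, inequality \eqref{eqn_short} would give $10<9$, $20<16$, and $20<20$.

If $\rho=0$, then $f\le b/2$ bounds the right-hand side of \eqref{eqn_short} by $\binom m2+\binom t2\le\binom{m+1}3$, again a contradiction.

Finally, if $b=3$ and no unmarked segment is left, then $m\le5$, exactly one triangle is left, and $f\le1$. So $\mu_{m-1}(\Gamma_J)$ is at most $10$ for $m=4$ and at most $18$ for $m=5$, contradicting $\varepsilon_J>0$.
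\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_config}]
We use induction on $m$. For $m=3$ we may assume that nothing is marked, by Remark~\ref{rem_small}. Let $u,v,w$ be a basis of $V$. If there are only segments, specialize the first four to $u^2,v^2,w^2,uv$, which successively give the dimensions $3,6,9,10$. A triangle gives dimension $7$, and any further edge, specialized to $(u+v+w)^2$, raises this to $10$. From now on $m\ge4$.

\smallskip\noindent\textit{Choice of $J$.}
Put $\gamma_J=\max\{\delta_J,\varepsilon_J\}$. Then $\gamma_\emptyset\ge0$. Indeed, (a) gives $\binom h2\le\frac12\binom{m+1}2$, so $\delta_\emptyset<0$ implies $\tau\ge\frac12\binom{m+1}2$ and
\[
 \mu_{m-1}(\Gamma_\emptyset)\ge\bigl(m-\tfrac53\bigr)\tau\ge\tfrac23(m-1)\tau\ge N_{m-1}.
\]
Start with $J=\emptyset$, and repeat the following while $J$ is short.
\begin{itemize}
 \item If a triangle is left, $b\ge4$, and $\gamma_J\ge2b-4$, add a triangle to $J$.
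 \item Otherwise, if an unmarked segment is left and $\gamma_J\ge b-1$, add it to $J$.
 \item Otherwise, stop.
\end{itemize}
The inequality $\gamma_J\ge0$ is preserved. We also note:
\begin{itemize}
 \item[$(*)$] If a segment is added while a triangle is left and $b\ge4$, then afterwards $\gamma_J\le b-3$, with the new value of $b$, and the process stops.
\end{itemize}

\smallskip\noindent\textit{One of the two lemmas applies.}
If the final $J$ is not short, then $\delta_J\varepsilon_J\le0$, as Lemma~\ref{lem_simple} requires. Suppose that it is short. By Lemma~\ref{lem_short}, we have $h<b$ and a component $C$ is available, so for Lemma~\ref{lem_diff} we need only $\delta_J\le b-2$. This holds by the stopping rule if an unmarked segment is left. Otherwise a triangle is left, $b\ge4$, and $\gamma_J\le2b-5$. If $J$ contains a segment, then $(*)$ applies. If it does not, then $\Gamma$ has no unmarked segment, so $m\le5$ by (b), and $J=\emptyset$ as $b\ge4$. For $m=4$ we would have $1\le\varepsilon_J=7s+3f-10\le3$ with $f\le1$, which is impossible. For $m=5$, the inequalities $1\le\varepsilon_J=10s+4f-20\le5$ and $f\le2$ force $s=2$. Then $\delta_J=9-\binom h2\le5$ forces $\delta_J=3=b-2$.

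\smallskip\noindent\textit{The induction hypothesis applies.}
Let $I$ be $J$, or $J'$ when Lemma~\ref{lem_diff} is used. We must show that $\Gamma_I$ is regular. The set $I$ is empty, or it arises from a short set by adding a segment when $b\ge3$ or a triangle when $b\ge4$. That short set has $t\le(m-1)/2$. So $\Gamma_I$ satisfies (a) in $m-1$ variables.

Condition (b) matters only if $m\ge7$ and $\Gamma_I$ has a triangle, which we now assume. Then $f\ge1$, and the marked segments of $\Gamma$ are unmarked segments of $\Gamma_I$. Short sets have $b\ge4$, so $I$ contains at most two segments by $(*)$. If $I$ contains a triangle, then $\Gamma_I$ satisfies (b). If it does not, then $\Gamma_I$ has at most two marked vertices, and by Remark~\ref{rem_small} it suffices to find two segments in $\Gamma_I$. They exist if $I=\emptyset$ or $f\ge2$.

The remaining case, in which $I\ne\emptyset$ contains no triangle and $f=1$, does not occur. For then $\emptyset$ is short and $\gamma_\emptyset\le2m-5$. Since $h\le4$, the bound $\delta_\emptyset\le2m-5$ gives $\tau\ge m(m-3)/2$, and so
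\[
 \varepsilon_\emptyset\ge(m-2)\tau-N_{m-1}\ge\frac{m(2m^2-15m+19)}6\ge2m,
\]
a contradiction. This completes the induction, and with it the proof of Theorem~\ref{thm_main}.
\end{proof}

\end{document}
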